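\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\ov}{\overline}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Dousse's theorem]{A short proof of Dousse's generalisation of Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dousse's theorem on overpartitions in $2^r-1$ colours, which contains the generalisations of Schur's theorem due to Alladi-Gordon, Andrews, Corteel-Lovejoy and Lovejoy. Two simple bijections show that the generating function satisfies a first order $q$-difference equation in the variable counting non-overlined parts. Its value at $-1$ then determines it.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, listed from largest to smallest. The identity studied here descends from a result of Schur~\cite{Sch26}.

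\begin{theorem}[Schur]
\label{schur}
The partitions of $n$ into distinct parts not divisible by $3$ are equinumerous with the partitions of $n$ in which any two parts are at least $3$ apart and any two multiples of $3$ are at least $6$ apart.
\end{theorem}

Andrews~\cite{And68,And69} placed Theorem~\ref{schur} in two infinite families of identities, and Alladi and Gordon~\cite{AG93} refined it to an identity on partitions in three colours with their method of weighted words. By iterating a bijection, Corteel and Lovejoy~\cite{CL06} obtained a theorem in $2^r-1$ colours which covers all of these results.

If the first occurrence of each part is allowed to carry an overline, one speaks of an overpartition~\cite{CL04}. Lovejoy~\cite{Lov05} extended the Alladi-Gordon theorem to overpartitions, and Dousse~\cite{Dou14,Dou15} did the same for Andrews' two families. She then found a common generalisation~\cite{Dou16}, for which we need some notation.

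Fix $r\geq 1$. A \emph{colour} is a non-empty subset $S$ of $\{1,\dots,r\}$, and the singletons are the \emph{primary} colours. For two colours $S$ and $T$, set
\[
\delta(S,T):=\begin{cases} 1 & \text{if } \max S<\min T,\\ 0 & \text{otherwise.}\end{cases}
\]
In~\cite{Dou16}, the colour $S$ is written as the monomial $u_S:=\prod_{a\in S}u_a$, and the functions $w$, $v$ and $z$ used there correspond to $|S|$, $\min S$ and $\max S$. Colours are ordered by the value of $\sum_{a\in S}2^{a-1}$. Coloured integers $m_S$, with $m \geq 0$, are ordered first by their size $m$ and then by their colour. A \emph{coloured overpartition} is a finite non-increasing sequence $\lambda=(\lambda_1,\dots,\lambda_s)$ of coloured integers, where the first occurrence of each coloured integer may be overlined. We write $c_i$ for the colour of $\lambda_i$, and we put $\chi_i=1$ if $\lambda_i$ is overlined and $\chi_i=0$ if not. In sums and differences, $\lambda_i$ stands for the size of the part.

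\begin{theorem}[Dousse {\cite[Theorem 1.10]{Dou16}}]
\label{main}
Among the coloured overpartitions of $n$ with $k$ non-overlined parts in which, for each $a\in\{1,\dots,r\}$, exactly $\ell_a$ parts have a colour containing $a$, let $\ov{D}(\ell_1,\dots,\ell_r;k,n)$ count those using only primary colours, and let $\ov{E}(\ell_1,\dots,\ell_r;k,n)$ count those satisfying
\begin{equation}
\label{diff}
\lambda_i-\lambda_{i+1}\geq |c_{i+1}|+\chi_{i+1}-1+\delta(c_i,c_{i+1}) \qquad (1\leq i<s).
\end{equation}
Then, whatever the non-negative integers $\ell_1,\dots,\ell_r,k,n$,
\[
\ov{D}(\ell_1,\dots,\ell_r;k,n)=\ov{E}(\ell_1,\dots,\ell_r;k,n).
\]
\end{theorem}

The results listed above, and the companions given in~\cite{Dou16}, follow by taking special cases, permuting the primary colours and dilating; see Sections~1 and~2 of that paper.

To our knowledge, Dousse's proof is the only one available for general $r$ and $k$. It introduces a variable $x$ for the number of parts and derives a $q$-difference equation of order $r$ in $x$. This equation is solved by induction on $r$, through several changes of unknown function, identities between $q$-binomial coefficients and Appell's comparison theorem. The bijection of~\cite{CL06} treats the case $k=0$. Velenik~\cite{Vel25} has recently adapted it to overpartitions, but for a different, asymmetric identity.

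The purpose of this note is to show that no variable $x$ is needed. Regard the generating function for $\ov{E}$ as a function $f(d)$ of the variable $d$ which counts non-overlined parts. We prove directly that
\begin{equation}
\label{plan}
f(dq)=(1-du_1)\cdots(1-du_r)\,f(d) \qquad\text{and}\qquad f(-1)=1,
\end{equation}
and Theorem~\ref{main} follows by iteration. The argument uses no $q$-series identity and no earlier case of the theorem.

Some of the ingredients are familiar. Sorting partitions by their smallest part is the starting point of Andrews' and Dousse's $q$-difference equations, and the sets $\E_a$ below are a variant of those in~\cite[Section 3.1]{Dou16}, the difference being that we exclude only non-overlined zeros. The subtraction of a minimal partition in Lemma~\ref{shift} comes from the method of weighted words~\cite{AG93}. Up to reversing the alphabet, the size of this minimal partition is the major index of an ordered multiset partition in the sense of Wilson~\cite{Wil16}, though we use no result about that statistic. First order equations in the colour variables are used in~\cite{Dou17} for the theorems of Schur and Siladi\'c, and our last step imitates the classical proof of the $q$-binomial theorem~\cite[Section 1.3]{GR04}. What appears to be new is the equation in $d$ and its proof.

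In Section~\ref{sec:eq} we establish the $q$-difference equation, and in Section~\ref{sec:it} we solve it.

\section{Proof of Theorem~\ref{main}}

Give a coloured overpartition $\lambda$ of $n$ with $k$ non-overlined parts the \emph{weight} $u_{c_1}\cdots u_{c_s}d^kq^n$. Only finitely many $\lambda$ have given $\ell_1,\dots,\ell_r$ and $n$, since $s\leq \ell_1+\dots+\ell_r$. All our generating functions therefore lie in $\mathbb{Z}[d][[u_1,\dots,u_r,q]]$, where $d$ may be replaced by $dq$, $0$ or $-1$. As usual, $(x;q)_N:=\prod_{j=0}^{N-1}(1-xq^j)$ for $0\leq N\leq\infty$.

In an overpartition counted by $\ov{D}$, each $m_{\{a\}}$ occurs at most once with an overline and any number of times without. Hence the generating function for $\ov{D}$ is
\begin{equation}
\label{product}
\prod_{a=1}^r\frac{(-u_a;q)_\infty}{(du_a;q)_\infty}.
\end{equation}
Let $\E$ be the set of coloured overpartitions satisfying~\eqref{diff}, including the empty one, and let $f(d)$ be the sum of their weights. We must show that $f(d)$ equals~\eqref{product}.

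Note that any finite sequence of coloured, possibly overlined, integers satisfying~\eqref{diff} is automatically a coloured overpartition. Indeed, the right-hand side of~\eqref{diff} is non-negative. If it is zero, then $\lambda_{i+1}$ is not overlined and has a primary colour $\{b\}$ with $b\leq\max c_i$, so that $c_{i+1}\leq c_i$. Thus~\eqref{diff} is the only condition to check in what follows.

\subsection{The $q$-difference equation}
\label{sec:eq}

For $0\leq a\leq r$, let $\E_a$ be the set of $\lambda\in\E$ which do not end in a non-overlined part $0_S$ with $\max S\leq a$, and let $f_a(d)$ be the sum of their weights. Thus
\[
\E=\E_0\supseteq\E_1\supseteq\dots\supseteq\E_r,
\]
and $f_0=f$. Each step of this chain contributes one factor to~\eqref{plan}.

\begin{lemma}
\label{step}
For $1\leq a\leq r$, we have $f_a(d)=(1-du_a)f_{a-1}(d)$.
\end{lemma}

\begin{proof}
The set $\E_{a-1}\setminus\E_a$ consists of the elements of $\E$ ending in a non-overlined part $0_S$ with $\max S=a$. It suffices to give a bijection from $\E_{a-1}$ to this set which multiplies weights by $du_a$.

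Call a part \emph{low} if it has size $0$ and its colour $T$ satisfies $\max T<a$. By definition, an element $\lambda$ of $\E$ lies in $\E_{a-1}$ exactly when one of the following holds.

\emph{Case 1: $\lambda$ does not end in a low part.} Append a non-overlined part $0_{\{a\}}$. If $\lambda$ is non-empty, the one new instance of~\eqref{diff} is $\lambda_s\geq\delta(c_s,\{a\})$, which says precisely that $\lambda_s$ is not low. So this is a bijection onto the elements of $\E$ ending in a non-overlined $0_{\{a\}}$.

\emph{Case 2: $\lambda$ ends in an overlined low part $\ov{0}_T$.} Replace this part by the non-overlined part $0_{T\cup\{a\}}$. The last part enters~\eqref{diff} only through its size, $|c_s|+\chi_s$ and $\min c_s$, none of which has changed. So this is a bijection onto the elements of $\E$ ending in a non-overlined $0_S$ with $\max S=a$ and $|S|\geq2$.

The two images partition $\E_{a-1}\setminus\E_a$, and both maps multiply the weight by $du_a$.
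\end{proof}

The other end of the chain is a shifted copy of $\E$.

\begin{lemma}
\label{shift}
We have $f_r(d)=f(dq)$.
\end{lemma}

\begin{proof}
The empty overpartition contributes $1$ to each side. Now fix $s\geq1$ and the colours $c_1,\dots,c_s$, and define
\[
m_s:=0,\qquad m_i:=m_{i+1}+|c_{i+1}|-1+\delta(c_i,c_{i+1})\quad(1\leq i<s).
\]
Put $\mu_i:=\lambda_i-m_i$, keeping the overlines and forgetting the colours. Then $\mu_s=\lambda_s$, and~\eqref{diff} becomes $\mu_i-\mu_{i+1}\geq\chi_{i+1}$. So $\lambda\mapsto\mu$ is a bijection from the elements of $\E$ with these colours to all uncoloured overpartitions into $s$ non-negative parts. It divides the weight by $u_{c_1}\cdots u_{c_s}q^{m_1+\dots+m_s}$, which depends only on the colours. Moreover, $\lambda\in\E_r$ if and only if $\mu$ does not end in a non-overlined $0$, that is, if and only if $\mu$ has no non-overlined $0$ at all.

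An uncoloured overpartition is just a set of overlined parts together with a multiset of non-overlined parts. Adding $1$ to every non-overlined part, and reordering, is therefore a bijection from the overpartitions with $s$ parts to those with $s$ parts and no non-overlined $0$. It turns the weight $d^kq^n$ into $(dq)^kq^n$. Summing over $s$ and $c_1,\dots,c_s$ gives the lemma.
\end{proof}

Applying Lemma~\ref{shift}, and then Lemma~\ref{step} for $a=r,\dots,1$, we obtain
\begin{equation}
\label{qdiff}
f(dq)=f(d)\prod_{a=1}^r(1-du_a).
\end{equation}

\subsection{The iteration}
\label{sec:it}

To single out $f$ among the solutions of~\eqref{qdiff}, we need one of its values.

\begin{lemma}
\label{initial}
We have $f(-1)=1$.
\end{lemma}

\begin{proof}
Condition~\eqref{diff} does not involve $\chi_1$. Adding or removing the overline on $\lambda_1$ is thus an involution on the non-empty elements of $\E$. At $d=-1$ it changes the sign of the weight, so only the empty overpartition contributes to $f(-1)$.
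\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Iterating~\eqref{qdiff} gives $f(dq^N)=f(d)\prod_{a=1}^r(du_a;q)_N$ for every $N\geq0$. Since $f(dq^N)\equiv f(0)$ modulo $q^N$, we may let $N\to\infty$ and get
\[
f(0)=f(d)\prod_{a=1}^r(du_a;q)_\infty.
\]
Setting $d=-1$ and using Lemma~\ref{initial} shows that $f(0)=\prod_{a=1}^r(-u_a;q)_\infty$. Hence
\[
f(d)=\prod_{a=1}^r\frac{(-u_a;q)_\infty}{(du_a;q)_\infty},
\]
which is~\eqref{product}. The theorem follows by comparing coefficients of $u_1^{\ell_1}\cdots u_r^{\ell_r}d^kq^n$.
\end{proof}

\end{document}
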